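\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\En}{\operatorname{En}}
\allowdisplaybreaks

\begin{document}
\title[Optimal decay in bilinear boundedness criteria]{Optimal decay in $L^2\times L^2\to L^1$ boundedness criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos, He and Slav\'ikov\'a showed that signed sums of dyadic dilations of a function $m\in L^q(\R^{2n})$, $q<4$, are $L^2\times L^2\to L^1$ multipliers if $m$ and enough of its derivatives decay like a power. We find the necessary and sufficient rate of decay, for every order of smoothness $s\ge 2n/(4-q)$. If $q>1$ and $s>2n/(4-q)$, the rate is $(\log|\zeta|)^{-3/(4-q)}$, endpoint included. Otherwise a Dini condition is required. The endpoint rests on a Freiman-type theorem. We also find the optimal integrability, smoothness and logarithmic exponent for $L^{p_1}\times L^{p_2}\to L^p$ bounds whenever $1<p_1,p_2\le\infty$ and $p<\infty$.
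\end{abstract}
\maketitle

\section{Introduction}

A bounded function $m$ of $\zeta=(\xi,\eta)\in\R^{2n}$ acts on pairs of Schwartz functions by
$$
T_m(f_1,f_2)(x)=\iint m(\xi,\eta)\widehat{f_1}(\xi)\widehat{f_2}(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
$$
Rough singular integrals and lacunary maximal functions lead to the quantity
$$
\N(m)=\sup_{|r_k|\le1}\Big\|\sum_{k\in\Z}r_kT_{m(2^k\cdot)}\Big\|_{L^{p_1}\times L^{p_2}\to L^p},\qquad \frac1p=\frac1{p_1}+\frac1{p_2},
$$
where $(r_k)$ is finitely supported. Grafakos, He and Slav\'ikov\'a \cite[Theorem 1.1]{GHS} proved that $\N(m)<\infty$ for $p_1=p_2=2$ provided that $m\in L^q$, $1\le q<4$, $m(0)=0$, and, for some $\delta>0$,
\begin{equation}\label{power}
|\nabla^km(\zeta)|\le C_k(1+|\zeta|)^{-\delta}
\end{equation}
for $0\le k\le\max(2n,\lfloor\frac{2n}{4-q}\rfloor+1)$. They also showed that $q<4$ is needed.

The companion criterion in \cite{GHS} for a single operator $T_m$ has since been refined to weak $L^4$ conditions by Kato, Miyachi and Tomita \cite{KMT} and by Slav\'ikov\'a \cite{Sl}, and extended to multilinear operators in \cite{GHHP}. Sharp bounds for sums of lattice bumps at one scale were obtained for $p>1$ in \cite{BGHH}. The application to rough kernels was improved in \cite{HP,DS}, among other works. Sums of dilations can also be treated by the H\"ormander-type theorems of \cite{GHH2,GHHP}, but this again calls for a power of decay. To our knowledge, the decay that is actually needed has not been determined.

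Fix a smooth function $0\le\psi_0\le1$ that equals $1$ for $|\zeta|\le5/4$ and $0$ for $|\zeta|\ge3/2$. Let $\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$. Let $\Lambda^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund space; for integer $s$ it contains the functions with bounded derivatives up to order $s$. Throughout, $\om=(\om_j)_{j\ge0}$ is positive and nonincreasing. We ask when
\begin{equation}\label{main}
\N(m)\le C\Big(\|m\|_{L^q}+\sup_{j\ge0}\om_j^{-1}\|m\psi_j\|_{\Lambda^s}\Big)\quad\text{whenever } m(0)=0 .
\end{equation}
Condition \eqref{power} corresponds to $\om_j=2^{-j\delta}$. In all our positive results $\sum\om_j<\infty$, so $\sum r_km(2^k\cdot)$ converges boundedly for every bounded sequence $(r_k)$. Fatou's lemma then extends the estimate to such sequences.

\begin{thm}\label{T1}
Let $p_1=p_2=2$, $1\le q<4$ and $s\ge\frac{2n}{4-q}$.
\begin{enumerate}
\item[(a)] If $q>1$ and $s>\frac{2n}{4-q}$, then \eqref{main} holds if and only if
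$$\sup_j\ j\,\om_j^{(4-q)/3}<\infty .$$
\item[(b)] If $q=1$ or $s=\frac{2n}{4-q}$, then \eqref{main} holds if and only if
$$\sum_j\om_j^{(4-q)/3}<\infty .$$
\end{enumerate}
\end{thm}

For example, if $m\in L^2$, it suffices that the derivatives of order at most $n+1$ be $O(\log^{-3/2}(2+|\zeta|))$, and no slower rate will do. With $n$ derivatives this rate fails, while every larger power of the logarithm suffices.

\begin{cor}\label{C1}
The conditions in Theorem \ref{T1} imply \eqref{main} whenever $2\le p_1,p_2\le\infty$ and $1\le p\le2$. The condition in \textup{(a)} is also necessary for each such choice of exponents.
\end{cor}

For general exponents the role of $4$ is played by the number $q_*$ given by
$$
\frac1{q_*}=\max\Big\{\frac14,\ \frac1{2p_1},\ \frac1{2p_2},\ \frac12-\frac1{2p},\ \frac1{2p}-\frac14,\ \frac1p-1\Big\}.
$$
For $p\ge2/3$, the number $-2n/q_*$ is the critical order of Miyachi and Tomita \cite{MT} for bilinear symbols of type $(0,0)$; see also \cite{BGHH}.

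\begin{thm}\label{T2}
Let $1<p_1,p_2\le\infty$, $p<\infty$, $1\le q<\infty$, $s>0$, and put $\rho=q+2n/s$.
\begin{enumerate}
\item[(i)] If $\rho>q_*$, then \eqref{main} fails for $\om_j=(1+j)^{-\gamma}$, for every $\gamma\ge0$.
\item[(ii)] If $\rho=q_*$ and $p_1,p_2\le2$, then \eqref{main} holds if and only if $\sum_j\om_j^\theta<\infty$, where $\theta=(q_*-q)/(q_*/p-1)$.
\item[(iii)] In all other cases, \eqref{main} with $\om_j=(1+j)^{-\gamma}$ holds for $\gamma>\gamma_0$ and fails for $\gamma<\gamma_0$, where $\gamma_0=(q_*-1)/(q_*-q)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C2}
Let $p_1,p_2,q$ be as in Theorem \ref{T2}. Then $\N(m)$ is finite for all $m\in L^q$ that vanish at $0$ and satisfy \eqref{power} for some $\delta>0$ and all $k$, if and only if $q<q_*$.
\end{cor}

We do not settle the case $\gamma=\gamma_0$ of (iii) in general. It fails when $q=1$, and it holds in the range of Corollary \ref{C1} when $q>1$ and $\rho<4$.

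We use product wavelets as in \cite{GHH,GHS}, and we pass to a discrete trilinear form in the spirit of \cite{KMT}. Two further steps give the sharp results. First, we merge all generations of wavelets into one array and estimate the resulting operator at the critical exponent. Second, for Theorem \ref{T1}(a), we show that a function cannot be nearly extremal for many parts of $m$ at once. Otherwise its spectrum would be additively structured and would also branch at many separated scales. Branching at many scales was used earlier to bound additive energy by Dyatlov and Zahl \cite{DZ}, for regular sets. The counterexamples develop those of \cite{GHS,MT}.

\section{Preliminary material}

We use product Daubechies wavelets of smoothness greater than $s+n+1$, with as many vanishing moments \cite{Me}. A compactly supported $m\in\Lambda^s$ is then a sum of $2^{2n}$ uniformly convergent series
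\begin{equation}\label{wav}
\sum_{\la\ge0}\sum_{\mu\in\Z^{2n}}b_{\la,\mu}\Psi(2^\la\zeta-\mu),\qquad \Psi(\xi,\eta)=\phi^1(\xi)\phi^2(\eta).
\end{equation}
Fix $R\ge100n$ so that each $\Psi$ is supported in $B(0,R/100)$. With $B_{\la,\mu}=B(2^{-\la}\mu,2^{-\la}R)$, we have
$$
|b_{\la,\mu}|\le C_02^{-\la s}\|m\|_{\Lambda^s},\qquad 2^{-2n\la}|b_{\la,\mu}|^q\lesssim\int_{B_{\la,\mu}}|m|^q .
$$
The next lemma uses a weak-type argument of the kind found in \cite{CDDD}.

\begin{lm}\label{L:wav}
Let $W(\mu)=\sum_\la|b_{\la,\mu}|$ and $\rho=q+2n/s$. Then $\|W\|_\infty\lesssim\|m\|_{\Lambda^s}$ and $\|W\|_\rho^\rho\lesssim\|m\|_{\Lambda^s}^{\rho-q}\|m\|_q^q$.
\end{lm}

\begin{proof}
The first bound is clear. Let $\mathcal E_t=\{(\la,\mu):|b_{\la,\mu}|>t2^{-\la s}\}$. Among the corresponding balls select disjoint ones, so that every ball meets a selected ball that is at least as large. Note that $s\rho=sq+2n$. The sum of $2^{-\la s\rho}$ over the balls with $\la\ge\la_0$ that meet a selected ball $B_{\la_0,\mu_0}$ is at most a constant times
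$$
\sum_{\la\ge\la_0}2^{2n(\la-\la_0)-\la s\rho}\lesssim2^{-\la_0s\rho}\lesssim t^{-q}\int_{B_{\la_0,\mu_0}}|m|^q .
$$
Let $W_t(\mu)=\sum_\la2^{-\la s}1_{\mathcal E_t}(\la,\mu)$. This sum is comparable to its largest term, so $\|W_t\|_\rho^\rho\lesssim t^{-q}\|m\|_q^q$. Finally $W\le\sum_t2tW_t$, where $t$ runs over $2^{-v}C_0\|m\|_{\Lambda^s}$, $v\ge1$. Since $\rho>q$, the triangle inequality completes the proof.
\end{proof}

Divide $\Z^n$ into the shells $Z_0=\{|\nu|<R\}$ and $Z_i=\{2^{i-1}R\le|\nu|<2^iR\}$, $i\ge1$. For $\mu=(\mu_1,\mu_2)\in\Z^{2n}$ put $\mu_3=-\mu_1-\mu_2$. The \emph{level} of $\mu$ is the largest $i$ for which $Z_i$ contains one of $\mu_1,\mu_2,\mu_3$. With $Z_{-1}=\emptyset$,
\begin{equation}\label{two}
\text{if $\mu$ has level $i$, then two of $\mu_1,\mu_2,\mu_3$ lie in }Z_{i-1}\cup Z_i .
\end{equation}
Choose $\phi^3\in C_c^\infty(B(0,R/10))$ equal to $1$ on $B(0,R/50)$. Let $P^a_{\ell,\nu}$ be the linear operator with symbol $\phi^a(2^{-\ell}\xi-\nu)$. A \emph{model operator of length $L$ with majorant $W$} is a finite sum $S=\sum_\ell S_\ell$, where
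$$
S_\ell(f_1,f_2)=\sum_\mu c_\ell(\mu)\,P^1_{\ell,\mu_1}f_1\,P^2_{\ell,\mu_2}f_2,\qquad|c_\ell|\le W,
$$
and $W$ is supported on the levels $2,\dots,L$. For nonnegative sequences we write
$$
\Gamma_W(F_1,F_2,F_3)=\sum_\mu W(\mu)F_1(\mu_1)F_2(\mu_2)F_3(\mu_3).
$$

Let $\Omega_\kappa=\{2^{\kappa-3}R\le|\xi|\le2^{\kappa+1}R\}$, and let $\Delta_\kappa$ be smooth Littlewood--Paley operators with symbols equal to $1$ on $\Omega_\kappa$. Then $P^a_{\ell,\nu}=P^a_{\ell,\nu}\Delta_{\ell+i}$ for $\nu\in(Z_{i-1}\cup Z_i)\setminus Z_0$. Let $\E_\ell$ denote averaging over the dyadic cubes of side $2^{-\ell}$. Put $h_\ell(x)=2^{\ell n}(1+2^\ell|x|)^{-n-1}$ and $\M_uf=(\M|f|^u)^{1/u}$, where $\M$ is the Hardy--Littlewood maximal operator. We need three standard inequalities:
\begin{align}
\Big\|\Big(\sum(\M_u\Delta_\kappa f)^2\Big)^{1/2}\Big\|_p&\lesssim\|f\|_p,&&1\le u<\min(p,2),\ p<\infty,\label{FS}\\
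\Big\|\sum g_\kappa\Big\|_p&\lesssim\Big\|\Big(\sum|g_\kappa|^2\Big)^{1/2}\Big\|_p,&&0<p<\infty,\label{LP}\\
\Big\|\sum g_\ell\Big\|_p&\lesssim\Big\|\sum\E_\ell g_\ell\Big\|_p,&&0<p\le1,\ g_\ell\ge0.\label{conc}
\end{align}
In \eqref{LP} the sum is finite, $g_\kappa\in L^2$, and $\widehat{g_\kappa}$ is supported in $\Omega_\kappa$. See \cite{Tr} for the first two inequalities and \cite{Bu} for the third.

\begin{lm}\label{L:loc}
Fix $\ell$ and $x$, and put $F_a(\nu)=h_\ell*|P^a_{\ell,\nu}f_a|(x)$. Then $|P^a_{\ell,\nu}f_a(x)|\lesssim F_a(\nu)$, and
\begin{gather}
\|F_a\|_{u'}\lesssim\big(h_\ell*|f_a|^u(x)\big)^{1/u},\qquad1\le u\le2,\label{HY}\\
\big(\E_\ell|S_\ell(f_1,f_2)|^2(x)\big)^{1/2}\lesssim\sup_{\|G\|_2\le1}\Gamma_W(F_1,F_2,G).\label{loc}
\end{gather}
In \eqref{loc} the function $f_a$ may depend on $\mu_a$.
\end{lm}

\begin{proof}
We may take $\ell=0$. The first claim holds because $P^a_{0,\nu}f_a$ has spectrum in a ball of fixed radius. Next, write
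$$P^a_{0,\nu}f(x)=\int f(x-y)\check\phi^a(y)e^{2\pi i\nu\cdot y}\,dy .$$
The Hausdorff--Young inequality on each unit cube and Jensen's inequality bound the $\ell^{u'}$ norm of this sequence by $C(h_0*|f|^u(x))^{1/u}$. Since $h_0*h_0\lesssim h_0$, we obtain \eqref{HY}.

Let $\vartheta$ be a translate of a fixed Schwartz function with compact spectrum, such that $|\vartheta|\ge1$ on the unit dyadic cube containing $x$. Group the terms of $\vartheta^2S_0(f_1,f_2)$ according to $\mu_3$. The groups have boundedly overlapping spectra. Bernstein's inequality gives $\|\vartheta P^a_{0,\nu}f_a\|_4\lesssim\|\vartheta P^a_{0,\nu}f_a\|_1\lesssim F_a(\nu)$. Hence \eqref{loc} follows from Plancherel's theorem.
\end{proof}

The last lemma of this section is a convolution form of L\'epingle's inequality \cite{Le}. Its proof follows Garsia's proof of Fefferman's inequality \cite{Ga}.

\begin{lm}\label{L:Lep}
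Let $1\le t<\infty$, and let $\ell$ run over a finite subset of a residue class modulo $L$. If $g_\ell\ge0$ is constant on dyadic cubes of side $2^{-\ell-L}$, then, uniformly in $L$,
$$\Big\|\Big(\sum(h_\ell*g_\ell)^t\Big)^{1/t}\Big\|_1\lesssim\Big\|\Big(\sum g_\ell^t\Big)^{1/t}\Big\|_1 .$$
\end{lm}

\begin{proof}
We may assume $t>1$. By duality we must estimate $\int\sum g_\ell v_\ell$, where $v_\ell=h_\ell*\varphi_\ell$, $\varphi_\ell\ge0$ and $\sum\varphi_\ell^{t'}\le1$. If $k$ is one of the indices and $I$ is a cube of side $2^{-k-L}$, then
$$\sum_{\ell\ge k}\int_Iv_\ell^{t'}\lesssim|I| .$$
Indeed, $v_k\lesssim1$, while for $\ell\ge k+L$ we have $v_\ell^{t'}\lesssim h_\ell*\varphi_\ell^{t'}$ and $h_\ell*1_I\lesssim(1+2^{k+L}\operatorname{dist}(\cdot,I))^{-n-1}$.

Put $V_\ell=(\sum_{k\le\ell}g_k^t)^{1/t}$ and $V=\sup V_\ell$. The increment $V_k-V_{k-L}$ is constant on dyadic cubes of side $2^{-k-L}$, so $\int\sum V_\ell v_\ell^{t'}\lesssim\int V$. Also $\sum g_\ell^tV_\ell^{1-t}\le tV$. H\"older's inequality now gives $\int\sum g_\ell v_\ell\lesssim\int V$.
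\end{proof}

\section{Proof of Theorem \ref{T2}}

The adjoints of $T_m$ have symbols $m(-\xi-\eta,\eta)$ and $m(\xi,-\xi-\eta)$. These substitutions only shift $\om$ by a bounded number of places, and $q_*$ is the same for $(p_1,\infty)$ and $(p_1,p_1')$. We may therefore assume $p_1,p_2<\infty$. Put $\al=1/q_*$ and
$$
x_1=1/p_1,\quad x_2=1/p_2,\quad x_3=\max(0,1-x_1-x_2),\quad y_a=\max(x_a,1/2).
$$
If $p>1$, let $p_3=p'$. One checks that
\begin{equation}\label{alpha}
\al=\max\Big\{\frac{y_1+y_2+y_3-1}2,\ \max_{a\ne a'}\,(y_a+y_{a'}-1)\Big\}.
\end{equation}
Call $\mu$ \emph{degenerate} if $\mu_a\in Z_0$ for some $a$ with $x_a>0$. When $p>1$ we pair $S(f_1,f_2)$ with $f_3\in L^{p_3}$. In each term $f_3$ can be replaced by $P^3_{\ell,\mu_3}f_3$, so the pairing is at most $C\int\sum_\ell\Gamma_W(F_1,F_2,F_3)\,dx$, with $F_a$ as in Lemma \ref{L:loc}.

\begin{lm}\label{L:sub}
A model operator satisfies $\|S\|\lesssim L^{1-1/r}\|W\|_r$ for $1\le r<q_*$. If $W$ is supported on degenerate points, this holds for $1\le r\le r_1$, where $r_1>q_*$ depends only on $p_1,p_2$.
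\end{lm}

\begin{proof}
Take $u_a$ slightly smaller than $1/y_a$ if $x_a>0$, and take $u_3=2$ if $x_3=0$. Let $W_i$ be the part of $W$ on level $i$, and put $t_i=\|W_i\|_r$. We claim that
$$\Gamma_{W_i}(F_1,F_2,F_3)\lesssim t_i\prod_a\|F_a\|_{u_a'} .$$
By H\"older's inequality and Young's inequality for the sequences $F_a^{r'}$, this holds if $\sum_a\min(1,r'/u_a')\ge2$. For $r<q_*$ that condition follows from \eqref{alpha}. In the degenerate case, fix the coordinate that lies in $Z_0$. Of the other two indices $a,a'$, at most one has $x_a>1/2$. Hence $y_a+y_{a'}-1<\al$, and H\"older's inequality gives the claim up to some $r_1>q_*$.

It suffices to prove $\|S\|\lesssim t:=\sum t_i$. By \eqref{two} we may assume that two fixed coordinates $\mu_a,\mu_{a'}$ lie in $Z_{i-1}\cup Z_i$ on each level $i$. Let $a''$ be the remaining index. If $p>1$, then by \eqref{HY} the pairing is at most a constant times
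$$
\int\sum_it_i\sum_\ell(\M_{u_a}\Delta_{\ell+i}f_a)(\M_{u_{a'}}\Delta_{\ell+i}f_{a'})\,\M_{u_{a''}}f_{a''},
$$
and \eqref{FS} applies. If $p\le1$ and $a''=3$, then \eqref{conc} and \eqref{loc} bound $\|S(f_1,f_2)\|_p$ by the $L^p$ norm of the same integrand without its last factor.

Finally, let $p\le1$ and, say, $a''=2$. The part $S_{\ell,i}$ of $S_\ell(f_1,f_2)$ on level $i$ has spectrum in $\Omega_{\ell+i}$. Apply \eqref{LP}, the Cauchy--Schwarz inequality in $i$, \eqref{conc} in $L^{p/2}$, and \eqref{loc}. This gives
\begin{align*}
\|S(f_1,f_2)\|_p&\lesssim\Big\|\Big(t\sum_{\ell,i}t_i^{-1}\E_\ell|S_{\ell,i}|^2\Big)^{1/2}\Big\|_p\\
&\lesssim t\,\Big\|\Big(\sum_\kappa(\M_{u_1}\Delta_\kappa f_1)^2\Big)^{1/2}\M_{u_2}f_2\Big\|_p\lesssim t\|f_1\|_{p_1}\|f_2\|_{p_2}.\qedhere
\end{align*}
\end{proof}

\begin{lm}\label{L:Young}
Let $\|W\|_{q_*}=1$, $L\ge1$, and $w_a(i)=1+L\sum_{\mu:\,\mu_a\in Z_i}W(\mu)^{q_*}$. Then, with $u_a=1/y_a$,
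$$
\Gamma_W(F_1,F_2,F_3)\lesssim L^{-\al}\prod_{a=1}^3\Big(\sum_iw_a(i)^{x_a}\|F_a\|^2_{\ell^{u_a'}(Z_i)}\Big)^{1/2}.
$$
\end{lm}

\begin{proof}
Fix the probability distribution $\pi=W^{q_*}$, and hence the weights $w_a$. We consider the inequality for $\Gamma_{\pi^\al}$ as $(x_1,x_2)$ varies in $[0,1]^2$. The lines $x_1=\frac12$, $x_2=\frac12$ and $x_1+x_2\in\{\frac12,1,\frac32\}$ cut this square into eight triangles, on which $x_a,y_a,\al$ are affine. There are three kinds of vertices.

If $(x_1,x_2,x_3)$ is a permutation of $(\frac12,\frac12,0)$, then $\al=\frac14$. By \eqref{two}, every $\mu$ lies in a set $\{\mu_a\in Z_i,\ \mu_{a'}\in Z_{i'}\}$ with $x_a=\frac12$, $a'\ne a$ and $|i-i'|\le1$. By the inequalities of H\"older and Young, this set contributes at most
$$(w_a(i)/L)^{1/4}\|F_a\|_{\ell^2(Z_i)}\|F_{a'}\|_{\ell^2(Z_{i'})}\|F_{a''}\|_2 .$$
We sum in $i$ by the Cauchy--Schwarz inequality.

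For the other vertices we use
$$\sum_\mu\pi(\mu)F_a(\mu_a)^2\le L^{-1}\sum_iw_a(i)\|F_a\|_{\ell^\infty(Z_i)}^2 .$$
If exactly one $x_a$ equals $1$, then $\al=\frac12$ and the form is at most $(\sum\pi F_a^2)^{1/2}\|F_{a'}\|_2\|F_{a''}\|_2$. If $x_1=x_2=1$, then $\al=1$ and the form is at most $(\sum\pi F_1^2)^{1/2}(\sum\pi F_2^2)^{1/2}\|F_3\|_2$.

Now write our point as a convex combination, with coefficients $\tau_k$, of the vertices of its triangle. Let $x_{a,k},y_{a,k}$ be the parameters of the $k$th vertex. With $n_{a,i}=\|F_a\|_{\ell^{u_a'}(Z_i)}$, define on $Z_i\cap\operatorname{supp}F_a$
$$
F_{a,k}=w_a(i)^{(x_a-x_{a,k})/2}\,n_{a,i}\,(F_a/n_{a,i})^{(1-y_{a,k})/(1-y_a)} .
$$
Then $F_a=\prod_kF_{a,k}^{\tau_k}$, and the norm of $F_{a,k}$ at the $k$th vertex equals the norm of $F_a$ in the statement. H\"older's inequality completes the proof.
\end{proof}

\begin{prop}\label{P:crit}
A model operator satisfies $\|S\|\lesssim L^{\beta-\al}\|W\|_{q_*}$, where $\beta=1/p$ if $p_1,p_2\le2$ and $\beta=1$ otherwise.
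\end{prop}

\begin{proof}
By Lemma \ref{L:sub} we may assume that $W$ vanishes at degenerate points. Normalize $\|W\|_{q_*}=1$. For $x_a>0$ put $t_a=p_a$, with one exception: if $p<1$ and $p_2>2$, put $t_2=p_1'$, and symmetrically if $p<1$ and $p_1>2$. Then $\sum1/t_a=\beta$, and the pair $(t_1,t_2)$ has the same $y_a$ and $\al$ as $(p_1,p_2)$. We apply Lemma \ref{L:Young} to this pair.

Fix $a$ with $x_a>0$ and let $u=\min(p_a,2)$. On each dyadic cube of side $2^{-\kappa}$, let $f^*_\kappa$ be the supremum of $|\Delta_\kappa f_a|$ over that cube. Then $f_\kappa^*\lesssim\M\Delta_\kappa f_a$. For $d\in\Z/L\Z$ put
$$
g_\ell=\Big(\sum_{i=1}^Lw_a(i)^{1/t_a}(f^*_{\ell+i})^2\Big)^{1/2},\qquad Y_{a,d}=\Big(\sum_{\ell\equiv d}(h_\ell*g_\ell^u)^{2/u}\Big)^{1/2}.
$$
Restrict $F_a$ to $Z_1\cup\dots\cup Z_L$. By \eqref{HY} and Minkowski's inequality, the $a$th factor in Lemma \ref{L:Young} is at most $C(h_\ell*g_\ell^u)^{1/u}$. For $p>1$ the pairing with $f_3$ is therefore at most $CL^{-\al}\int\sum_dY_{1,d}Y_{2,d}Y_{3,d}$. For $p\le1$, \eqref{conc} and \eqref{loc} give $\|S(f_1,f_2)\|_p\lesssim L^{-\al}\|\sum_dY_{1,d}Y_{2,d}\|_p$. Since $\beta\ge1$, H\"older's inequality in $d$ and $x$ reduces both cases to
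\begin{equation}\label{Y}
\Big\|\Big(\sum_dY_{a,d}^{t_a}\Big)^{1/t_a}\Big\|_{p_a}\lesssim L^{1/t_a}\|f_a\|_{p_a}.
\end{equation}

Here $Y_{a,d}$ may be replaced by $\widetilde Y_d=(\sum_{\ell\equiv d}g_\ell^2)^{1/2}$. If $p_a\le2$, then $t_a=p_a=u$, and this is Lemma \ref{L:Lep} for $g_\ell^u$ with $t=2/u$. If $p_a>2$, then $t_a>2$ and $u=2$, and this is dual to the Fefferman--Stein maximal inequality on $L^{(p_a/2)'}(\ell^{(t_a/2)'})$.

Extend $w_a$ periodically from $\{1,\dots,L\}$. Its mean is at most $2$, and
$$\widetilde Y_d^{\,2}=\sum_\kappa w_a(\kappa-d)^{1/t_a}(f_\kappa^*)^2 .$$
Jensen's inequality for $t_a\le2$, or Minkowski's for $t_a>2$, yields the pointwise bound $L^{-1}\sum_d\widetilde Y_d^{\,t_a}\lesssim(\sum_\kappa(f_\kappa^*)^2)^{t_a/2}$. Now \eqref{Y} follows from \eqref{FS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textit{Sufficiency.} Let $\rho\le q_*$, and let the norm on the right of \eqref{main} be $1$. Fix a power of two $J_0$ with $2^{J_0}\ge100R$. For $J=J_0,2J_0,4J_0,\dots$ put
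$$m^J=m\sum_{J\le j<2J}\psi_j,\qquad e_J=\|m^J\|_q^q .$$
Then $\|m^J\|_{\Lambda^s}\lesssim\om_J$ and $\sum_Je_J\lesssim1$.

Consider one of the series \eqref{wav} for $m^J$. Its nonzero coefficients have $2^{\la+J-1}\le|\mu|\le2^{\la+2J+1}$, so $\mu$ has level between $2$ and $\la+2J$. The signed sum of the dilations of this series is
$$
\sum_\ell\sum_\mu\Big(\sum_\la r_{-\ell-\la}\,b_{\la,\mu}\Big)\Psi(2^{-\ell}\zeta-\mu).
$$
Let $C_1$ be large. Since $s>2n/\rho$, a generation $\la>C_1J$ gives a model operator of length $2\la$ with $\|W\|_\rho\lesssim2^{-\la s+2n(\la+2J)/\rho}\le2^{-\ep\la}$. By Proposition \ref{P:crit}, these generations contribute $O(2^{-J})$ in total. By Lemma \ref{L:wav}, the others form a model operator $S^J$ of length $L=C_2J$, with $C_2$ a fixed power of two, whose majorant satisfies
\begin{equation}\label{WJ}
\|W^J\|_\infty\lesssim\om_J,\qquad\|W^J\|_\rho^\rho\lesssim\om_J^{\rho-q}e_J .
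\end{equation}

The rest of $m$ is $\sum_{k\ge1}m\,\psi_{J_0}(2^k\cdot)$. Its $k$th term is a dyadic dilate of $m(2^{-k}\cdot)\psi_{J_0}$, whose $\Lambda^s$ norm is $O(2^{-k\min(s,1)/2})$ because $m(0)=0$. The preceding argument and Proposition \ref{P:crit} show that these terms contribute $O(1)$. So it remains to estimate $\sum_JS^J$.

In case (ii), Proposition \ref{P:crit} and H\"older's inequality give
$$
\sum_J\|S^J\|^p\lesssim\sum_J(J\om_J^\theta)^{1-p\al}e_J^{p\al}\lesssim\Big(\sum_j\om_j^\theta\Big)^{1-p\al}.
$$
In case (iii) we have $\|S^J\|\lesssim J^{1-1/\rho-\gamma(1-q/\rho)}$, by Proposition \ref{P:crit} if $\rho=q_*$ and by Lemma \ref{L:sub} if $\rho<q_*$. In the latter case we may decrease $s$ so that $\rho$ is as close to $q_*$ as we wish. The exponent is then negative for $\gamma>\gamma_0$, and the series converges geometrically.

\medskip
\textit{Necessity.} For every $N\ge1$ there is an array $c$ on $\Z^{2n}$ with the following properties: $|c|\le1$; at most $N$ entries are nonzero, all with $|\mu|\le2nN$; and the bilinear multiplier $c$ on $\mathbb T^n$ has norm $\gtrsim N^\al$. To see this, let $\mathcal Q=\{1,\dots,D\}^n$.

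If $\al=1/p-1$, take the \emph{diagonal} array, the indicator of $\{(\nu,-\nu):\nu\in\mathcal Q\}$. Testing on Dirichlet kernels gives the lower bound $D^{n\al}$.

Otherwise take the \emph{box} array $\ep_1(\mu_1)\ep_2(\mu_2)\ep_3(\mu_3)$ on $\mathcal Q^2$, and test it on the polynomials $\sum_{\nu\in\mathcal Q}\ep_a(\nu)e^{2\pi i\nu\cdot x}$, $a=1,2$. Here $\ep_a\equiv1$ if $x_a>1/2$, and the other signs are chosen by Khintchine's inequality. The inputs then have norms $\lesssim D^{n(1-y_a)}$ and the output has norm $\gtrsim D^{n(1+y_3)}$. This gives the lower bound $D^{2n\al}$.

Fix a unit vector $\zeta_0=(\xi_0,\eta_0)$. Let $\Phi\ge0$ be smooth, equal to $1$ near $0$, and supported in so small a ball that $|\check\Phi(y,y)|\gtrsim1$ for $y\in[1,2]^n$. Let $m=\sum_{j\in\mathcal J}m_j$ be a finite sum of functions
\begin{equation}\label{ex}
m_j(\zeta)=A_j\sum_\mu c(\mu)\,\Phi\big(2^\la(\zeta-2^j(\zeta_0+\ep\mu))\big),
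\end{equation}
where $j\ge1$, $\la\ge0$, $A_j>0$, $\ep=1/(40nN)$ and $2^{j+\la}\ep\ge1$. The bumps are disjoint, and $m_j(2^j\cdot)$ is supported in $B(\zeta_0,1/10)$. We have
\begin{equation}\label{exb}
\|m\|_q^q\lesssim\frac N{2^{2n\la}}\sum A_j^q,\quad\|m\psi_j\|_{\Lambda^s}\lesssim2^{\la s}A_j,\quad\N(m)\gtrsim N^\al\sum A_j .
\end{equation}
For the last bound, observe that $\sum_{k\in\mathcal J}m(2^k\cdot)$ equals $c(\mu)\sum A_j$ near $\zeta_0+\ep\mu$ when $|\mu|\le2nN$. Rescale the testing polynomials by $\ep$, modulate them by $\xi_0$ and $\eta_0$, and multiply them by $\varphi(\tau x)$ with $\widehat\varphi\in C_c^\infty$. Letting $\tau\to0$ recovers the periodic norms.

Each of the next three choices keeps the right side of \eqref{main} bounded and makes $\N(m)$ arbitrarily large.

(1) In case (i) take $N=2^{\la s\rho}$, the single index $j=\lceil\log_2(40nN)\rceil$, and $A_j=\om_j2^{-\la s}$. Then $\N(m)\gtrsim\om_j2^{\la s(\rho\al-1)}\to\infty$ as $\la\to\infty$.

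(2) Let $1<q<q_*$ and $\sup_jj^{\gamma_0}\om_j=\infty$. Given $B$, there are arbitrarily large $J$ with $A:=BJ^{-\gamma_0}\le\om_J$. Take $\la=0$, $A_j=A$ for $J/2\le j\le J$, and $N=1/(JA^q)$. This is allowed for large $J$, since $\gamma_0q>1$. Then $\N(m)\gtrsim B^{1-q\al}$.

(3) Let $q=1$ and $\sum\om_j=\infty$. Take $N=1$ and $A_j=\om_j2^{-\la s}$ for $1\le j\le J$, where $2^{\la(s+2n)}=\sum_{j=1}^J\om_j$. Then $\N(m)\gtrsim2^{2n\la}\to\infty$.

This proves (i) and (iii). In case (ii), suppose that $\sum\om_j^\theta=\infty$, and note that $\theta\le1\le q$. Call $j\ge1$ a record if $2^{j/q}\om_j\ge2^{k/q}\om_k$ for $1\le k\le j$. Between records $\om$ is dominated by a geometric sequence, so the sum over the records diverges. Let $\mathcal J$ be a finite set of records with $\Sigma=\sum_{\mathcal J}\om_j^\theta$ large.

Put $d=n$ if $\al=1/p-1$, and $d=2n$ otherwise. Since $sq_*=sq+2n>d$, we can define
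$$
2^{\la_j(sq_*-d)}=\Sigma\,\om_j^{q-\theta}2^{dj},\qquad\varrho_j=2^{j+\la_j},\qquad A_j=\om_j2^{-\la_js}.
$$
The $\la_j$ are large and nondecreasing on $\mathcal J$, so the cubes $\varrho_j[1,2)^n$ are disjoint. Define $m_j$ by \eqref{ex} with $\la=\la_j$, $\ep=1/\varrho_j$ and $D=\lfloor\varrho_j/(40n)\rfloor$. Use the diagonal array if $d=n$, and the box array with $\ep_1=\ep_2=1$ if $d=2n$. Then $\|m\psi_j\|_{\Lambda^s}\lesssim\om_j$ and $\|m\|_q^q\lesssim\sum_{\mathcal J}A_j^q\varrho_j^d2^{-2n\la_j}=1$.

Fix Schwartz functions such that $\widehat{f_1}\otimes\widehat{f_2}$ equals $1$ on $B(\zeta_0,1/10)$ and vanishes outside $B(\zeta_0,1/4)$. For $j\in\mathcal J$,
$$
|T_{m(2^j\cdot)}(f_1,f_2)(\varrho_jy)|=A_j\varrho_j^{-2n}|\check\Phi(y,y)|\,\Big|\sum_\mu c(\mu)e^{-2\pi i\mu_3\cdot y}\Big| .
$$
The last factor has $L^p(\mathbb T^n)$ norm $D^n$ for the diagonal array and $\gtrsim D^{3n/2}$ for the box array. Hence the $L^p$ norm of $T_{m(2^j\cdot)}(f_1,f_2)$ on $\varrho_j[1,2)^n$ is at least a constant times $A_j\varrho_j^{d\al}=\om_j^{\theta/p}\Sigma^{-\al}$. Averaging over signs $r_j$ gives $\N(m)^p\gtrsim\Sigma^{1-p\al}$, which is unbounded.
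\end{proof}

\section{Proof of Theorem \ref{T1}}

The additive energy of a finite set $A\subset\Z^n$ is
$$\En(A)=\#\{(a_1,\dots,a_4)\in A^4:a_1+a_2=a_3+a_4\}=\|\widehat{1_A}\|_{L^4(\mathbb T^n)}^4\le(\#A)^3 .$$
A progression of rank $D$ is a set $P=\{\sum_{j\le D}t_jv_j:t_j\in\Z,\ |t_j|\le N_j\}$. Its $k$-fold sumset $kP$ is covered by $k^D$ translates of $P$. We use three known results, in which $K\ge3$ and $C$ is absolute.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers; see \cite{TV}.) If $\En(B)\ge(\#B)^3/K$, then some $B'\subset B$ has $\#B'\ge K^{-C}\#B$ and $\#(B'+B')\le K^C\#B'$.
\item (Pl\"unnecke--Ruzsa; see \cite{TV}.) If $\#(B+B)\le K\#B$, then $\#(kB-lB)\le K^{k+l}\#B$.
\item (Sanders \cite[Theorem 1.1]{Sa}.) If $\#(B+B)\le K\#B$, then $2B-2B$ contains a progression of rank at most $C\log^6K$ with at least $\exp(-C\log^7K)\#B$ elements.
\end{itemize}

We identify the cube $2^{-i}(\nu+[0,1)^n)$ with $\nu\in\Z^n$ and call $i$ its depth. The cube of depth $i$ containing $\xi$ is denoted by $I_i(\xi)$. In the next two statements $M_L=\varkappa L^c$ with $c,\varkappa>0$, and \emph{no constant depends on $\varkappa$}.

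\begin{lm}\label{L:key}
Let $K\ge K_0(n,c)$ and $D=\lceil\log K\rceil^8$. Let $\mathcal L$ be a set of at most $K$ integers, whose elements and consecutive ratios are at least $e^{D^2}$. Let $\sigma$ be a probability measure on $\R^n$. For $L\in\mathcal L$ and $1\le i\le L$, the cubes of depth $i$ with $\sigma(I)\ge1/(KM_L)$ can be divided into families $\mathcal G_{L,i}$ and $\mathcal B_{L,i}$ such that
\begin{gather}
\sum_{L\in\mathcal L}\Big(\frac{\#\{i:I_i(\xi)\in\mathcal G_{L,i}\}}L\Big)^{1/2}\le D^2+1\quad\text{for all }\xi,\label{good}\\
\En(\mathcal B_{L,i})\le16M_L^3/K.\label{bad}
\end{gather}
\end{lm}

\begin{proof}
Call $I$ \emph{$L$-regular} if $K^{-1}\le M_L\sigma(I)\le K$. The multiples of $d_L=\lfloor L/(4K^2)\rfloor$ in $[1,L]$ are the \emph{marked depths} of $L$. There are at most $8K^3$ marked depths altogether. We say that $\xi$ \emph{stalls at $L$} if $I_j(\xi)$ is $L$-regular for two consecutive marked depths $j$ of $L$. The depths at which $I_j(\xi)$ is $L$-regular form an interval. So, if $\xi$ does not stall at $L$, at most $L/K^2$ of them lie in $[1,L]$.

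If $L'<L$, every $L'$-regular cube has larger mass than every $L$-regular cube. Thus, for $\xi$ in an $L$-regular cube $I$, stalling at $L'$ depends only on the ancestors of $I$. Let $\mathcal G_{L,i}$ consist of the $L$-regular cubes of depth $i$ whose points stall at fewer than $D^2$ values $L'<L$. In \eqref{good}, the $L$ at which $\xi$ does not stall contribute at most $1$ in total. Of the others only the first $D^2$ contribute. This proves \eqref{good}.

Fix $L$ and $i$, and write $M=M_L$. There are at most $M/K$ cubes with $\sigma(I)>K/M$. Since $\En^{1/4}$ is subadditive, it suffices to show that the set $B$ of regular cubes in $\mathcal B_{L,i}$ has $\En(B)\le M^3/K$. Suppose not.

\smallskip
\emph{Step 1: a progression.} We have $M/K\le\#B\le KM$ and $\En(B)\ge(\#B)^3/K^4$. The three results above give $B'\subset B$ and a progression $P\subset2B'-2B'$ of rank at most $D$, with
$$\#P\ge\exp(-C\log^7K)M,\qquad\#(B'-P)\le K^C\#B' .$$
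By averaging, some translate of $P$ contains at least $K^{-C}\#P$ points of $B'$. So there is $A\subset B$, contained in a translate of $P$, with $\#A\ge e^{-D}M$ and $\#P\le e^DM$.

Put $\Theta(r)=\#\{v\in2P:|v|\le r\}$. If $X$ lies in a translate of $kP$ and has diameter at most $2\sqrt n\,r$, then
\begin{equation}\label{cover}
\#X\lesssim k^D\Theta(r).
\end{equation}
To see this, cover $X$ by translates of $P$ and by sets of diameter $r$, and subtract from each piece one of its points.

\smallskip
\emph{Step 2: comparison of $\sigma$ and $\Theta$.} Let $j\le i$ be a marked depth and write $\Theta=\Theta(2^{i-j})$. By \eqref{cover}, each cube of depth $j$ contains $O(\Theta)$ members of $A$. Choose one member $\nu$ of $A$ in each such cube that contains one. The sets $\nu+\{v\in2P:|v|\le2^{i-j}\}$ have bounded overlap and lie in a translate of $3P$. So there are $O(e^{3D}M/\Theta)$ of these cubes.

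The cubes with $\sigma(I)<e^{-5D}\Theta/M$ contain at most $KM\sigma(I)$ members of $A$ each, and hence $O(Ke^{-2D}M)$ in all. There are at most $e^{-5D}M/\Theta$ cubes with $\sigma(I)>e^{5D}\Theta/M$, and they contain $O(e^{-5D}M)$ members of $A$. After summing over the marked depths, these exceptions do not exhaust $A$. Hence some point $\xi$ in a cube of $A$ satisfies
$$
e^{-5D}\le M\sigma(I_j(\xi))/\Theta(2^{i-j})\le e^{5D}\quad\text{for all marked }j\le i .
$$

This point stalls at some $L_1<\dots<L_{t_0}<L$, where $t_0=D^2$. Put $\theta_t=M/M_{L_t}$. We obtain radii $r_t^+=2^{d_{L_t}}r_t^-$ with
$$
e^{-6D}\theta_t\le\Theta(r_t^-)\le\Theta(r_t^+)\le e^{6D}\theta_t .
$$
Since $\theta_t/\theta_{t+1}\ge e^{cD^2}$, we have $r_t^->r_{t+1}^+$.

\smallskip
\emph{Step 3: growth.} For $t<t_0$, let $X_t$ be a maximal $r_{t+1}^+$-separated subset of $\{v\in2P:|v|\le r_t^-\}$. By \eqref{cover}, $\#X_t\ge e^{-13D}\theta_t/\theta_{t+1}\ge2$. Let $v_t$ be a longest vector in $X_t-X_t$, let $k=\lceil e^{14D}\rceil$, and put
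$$Y_t=X_t+\{0,2v_t,\dots,2(k-1)v_t\},\qquad Y_{t_0}=\{v\in2P:|v|\le r_{t_0}^-\}.$$
For $t<t_0$, the set $Y_t$ is $r_{t+1}^+$-separated and has $k\#X_t$ elements. For every $t$, it lies in $8kP$ and its elements have length at most $4kr_t^-$.

Since $L_t\ge e^{D^2}$, we have $r_t^+>8kt_0r_t^-$. Consequently the sums of elements of $Y_1,\dots,Y_{t_0}$ are all distinct and have length at most $r_1^+$. By \eqref{cover},
$$
e^{D(t_0-1)-6D}\theta_1\le\prod_t\#Y_t\lesssim(8kt_0)^De^{6D}\theta_1 .
$$
Taking logarithms gives $D^3\lesssim D^2$, which is false for large $K$.
\end{proof}

From now on $p_1=p_2=2$, so $\mu$ is nondegenerate when $\mu_1,\mu_2\notin Z_0$. Proposition \ref{P:crit} bounds each term of the next sum by a constant. The point is that the $H$ terms together cost only a power of $\log H$.

\begin{prop}\label{P:end}
Let $\mathcal L$ be a set of at most $H$ powers of two, $H\ge2$. For $L\in\mathcal L$, let $S^L$ be a model operator of length $L$ with majorant $1_{U_L}$, where $U_L$ consists of at most $LM_L^2$ nondegenerate points. Then
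$$
\sum_{L\in\mathcal L}L^{-1}M_L^{-1/2}\|S^L(f_1,f_2)\|_1\lesssim(\log H)^{32}\|f_1\|_2\|f_2\|_2 .
$$
\end{prop}

\begin{proof}
We may assume that $H$ is large and $\|f_a\|_2=1$. Put $Q=H^4$ and $K=Q^{48}$, and let $D$ be as in Lemma \ref{L:key}. There are $O(D^2)$ terms with $L<e^{D^2}$. The other $L$ fall into $O(D^2)$ families to which that lemma applies. It suffices to obtain the bound $O(D^2)$ for one such family.

\smallskip
\emph{Discrete estimates.} For a finite set $V\subset\Z^{2n}$, let $V^i$ be its part on level $i$, and let $\|V\|$ be the norm of $\Gamma_{1_V}$ on $\ell^2\times\ell^2\times\ell^2$. Then
\begin{align}
\|V\|&\le(\#V)^{1/4},\qquad\|V\|\lesssim\sup_i\|V^i\|,\label{d1}\\
\|V\|&\le k^{1/2}\quad\text{if no value of $\mu_1$ occurs more than $k$ times in }V,\label{d2}\\
\|V\|&\lesssim(\#V)^{1/8}\big(\#A\cdot\En(A)\big)^{1/16}\quad\text{if $\mu_1\in A$ on }V.\label{d3}
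\end{align}
The bounds \eqref{d1} follow from the inequalities of H\"older and Young and from \eqref{two}. The Cauchy--Schwarz inequality gives \eqref{d2}. For \eqref{d3}, take unit vectors $F_a$ and split $F_1$ at height $t$. The large part has $\ell^1$ norm at most $1/t$, so it contributes at most $1/t$. By the H\"older and Hausdorff--Young inequalities, the small part contributes at most
$$
t(\#V)^{1/4}\Big(\sum_\mu1_A(\mu_1)F_2(\mu_2)^{4/3}F_3(\mu_3)^{4/3}\Big)^{3/4}\le t(\#V)^{1/4}\|\widehat{1_A}\|_3^{3/4}.
$$
Use $\|\widehat{1_A}\|_3^6\le\#A\cdot\En(A)$ and optimize in $t$.

\smallskip
\emph{Passage to measures.} In $P^a_{\ell,\nu}f_a$, split $\widehat{f_a}$ into its restrictions to the cubes $2^\ell(\nu+z_a+[0,1)^n)$, where $z_a\in\Z^n$ and $|z_a|\le R/50$. We may fix $z_1,z_2$. For $\nu\in Z_i$, $1\le i\le L$, this cube lies in $\Omega_{\ell+i}$. Let $X_{a,\ell}(\nu)$ be the $L^2$ norm of $\widehat{f_a}$ on it. Let $\sigma_{a,\kappa}$ be the measure $1_{\Omega_\kappa}|\widehat{f_a}|^2d\xi$, with total mass $|\sigma_{a,\kappa}|$. Then, for each $i$,
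\begin{equation}\label{mass}
\sum_\ell\|X_{a,\ell}\|^2_{\ell^2(Z_i)}\le\sum_\kappa|\sigma_{a,\kappa}|\lesssim1 .
\end{equation}

For $V\subset U_L$, let $\mathcal I_\ell(V)$ be the $L^1$ norm of the sum of the terms of $S^L_\ell$ with $\mu\in V$. Integrate \eqref{loc} and apply the Cauchy--Schwarz inequality in $x$. This gives
\begin{align}
\mathcal I_\ell(V)&\lesssim\|V\|\,\|X_{1,\ell}\|_2\|X_{2,\ell}\|_2,\label{I1}\\
\mathcal I_\ell(V)&\lesssim\|\tau X_{1,\ell}\|_2\|X_{2,\ell}\|_2+\|X_{1,\ell}\|_2\|\tau X_{2,\ell}\|_2,\label{I2}
\end{align}
where $\tau=(\#V^i+\#V^{i+1})^{1/4}$ on $Z_i$. For \eqref{I2} we also used \eqref{two} and $\|V^i\|\le(\#V^i)^{1/4}$, as at the first vertex in Lemma \ref{L:Young}. In both bounds $X_{a,\ell}$ may be restricted to the values that $\mu_a$ takes on $V$.

\smallskip
\emph{Removal of negligible terms.} Fix $L$ and write $M=M_L$, $U=U_L$. We successively remove from $U$ sets $V_\ell$ with $\sum_\ell\mathcal I_\ell(V_\ell)\lesssim Q^{-1/4}LM^{1/2}$. Since $Q^{1/4}=H$, they contribute $O(1)$ to the sum in the proposition. Each step uses \eqref{mass} and the Cauchy--Schwarz inequality in $\ell$.

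(1) Remove the levels with $\#U^i>QM^2$. For these levels $\sum(\#U^i)^{1/2}\le Q^{-1/2}LM$, so \eqref{I2} applies. By \eqref{d1}, every subset $V$ of what remains has $\|V\|\lesssim Q^{1/4}M^{1/2}$.

(2) On each level, remove the points whose value of $\mu_1$ occurs at most $M/Q$ times on that level. This is allowed by \eqref{d1}, \eqref{d2} and \eqref{I1}. Now $\mu_1$ takes at most $Q^2M$ values on each level, and at most $LQ^2M$ values in all.

(3) Remove the points for which $\mu_1$ lies in a shell containing more than $Q^3M$ of these values. There are at most $L/Q$ such shells, so \eqref{I1} gives the bound $CQ^{1/4}M^{1/2}LQ^{-1/2}$.

(4) For each $\ell$, remove the points with $\mu_1\in Z_i$ and $X_{1,\ell}(\mu_1)^2\le|\sigma_{1,\ell+i}|/(KM)$. By (3), the squares of these entries add up, over all $\ell$, to $O(LQ^3/K)$. Again \eqref{I1} applies.

(5) Apply Lemma \ref{L:key} to each nonzero $\sigma_{1,\kappa}$, normalized and pushed forward by $\xi\mapsto2^{-\kappa}\xi$. For a remaining point with $\mu_1\in Z_i$, take $\kappa=\ell+i$. The cube $2^{-i}(\mu_1+z_1+[0,1)^n)$ lies in $\mathcal G_{L,i}$ or in $\mathcal B_{L,i}$. Remove the point in the second case. On a given level, the removed values of $\mu_1$ form a set $A$ with $\#A\le Q^2M$. The Littlewood--Paley inequality in $L^4(\mathbb T^n)$, \eqref{bad}, and the bound $\En(A\cap Z_i)^{1/3}\le\#(A\cap Z_i)$ give
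$$
\En(A)^{1/2}\lesssim\sum_i\En(A\cap Z_i)^{1/2}\lesssim(M^3/K)^{1/6}\,\#A .
$$
By \eqref{d3} and \eqref{d1}, $\|V_\ell\|\lesssim Q^{1/2}K^{-1/48}M^{1/2}=Q^{-1/2}M^{1/2}$, which suffices.

We then repeat (2)--(5) for $\mu_2$.

\smallskip
\emph{The main term.} For each remaining point, both cubes belong to the families $\mathcal G_{L,i}$. Put $w_L(i)=1+(\#U_L^i+\#U_L^{i+1})/M_L^2$. Then $\sum_{i=1}^Lw_L(i)\le3L$ and $\tau\le M_L^{1/2}w_L(i)^{1/4}$ on $Z_i$. By \eqref{I2} and the Cauchy--Schwarz inequality in $(L,\ell)$, the remaining sum is at most a constant times
$$
\prod_{a=1}^2\bigg(\sum_\kappa\int\sum_L\frac1L\sum_{i:\,I_i(2^{-\kappa}\xi)\in\mathcal G_{L,i}}w_L(i)^{1/2}\,d\sigma_{a,\kappa}(\xi)\bigg)^{1/2},
$$
where $\mathcal G_{L,i}$ is the family attached to $\sigma_{a,\kappa}$. By the Cauchy--Schwarz inequality in $i$ and \eqref{good}, the integrand is $O(D^2)$. In view of \eqref{mass}, the proof is complete.
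\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textit{Sufficiency.} Part (b) follows from Theorem \ref{T2}(ii) and the embedding $\Lambda^s\subset\Lambda^{2n/(4-q)}$. In (a) we may take $\om_j=(1+j)^{-\gamma}$ with $\gamma=3/(4-q)$. Then
\begin{equation}\label{id}
\rho<4,\qquad\gamma q>1,\qquad1-\gamma+(\gamma q-1)/4=0 .
\end{equation}
We must sum the operators $S^J$ of \eqref{WJ}. By Lemma \ref{L:sub}, their degenerate parts have norms $O(J^{1-\gamma+(\gamma q-1)/r_1})$ with $r_1>4$. By \eqref{id} these are summable over the dyadic numbers $J$.

For integers $u,v\ge0$, consider the $O(2^u)$ values of $J$ with $e_J\approx2^{-u}$, and the nondegenerate points at which $W^J\approx2^{-v}J^{-\gamma}$. By \eqref{WJ} there are at most $C2^{v\rho-u}J^{\gamma q}$ such points. With $L=C_2J$, this number equals $LM_L^2$ for $c=(\gamma q-1)/2>0$ and some $\varkappa\approx2^{(v\rho-u)/2}$. By \eqref{id},
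$$2^{-v}J^{-\gamma}LM_L^{1/2}\approx2^{-v(1-\rho/4)}2^{-u/4}.$$
Proposition \ref{P:end} therefore bounds the norm of the sum of the nondegenerate parts by a constant times
$$\sum_{u,v\ge0}2^{-v(1-\rho/4)}2^{-u/4}(1+u)^{32}<\infty .$$

\textit{Necessity.} Here $q_*=4$ and $\gamma_0=3/(4-q)$. Part (a) follows from example (2) in the proof of Theorem \ref{T2}. Part (b) follows from example (3) when $q=1$, and from Theorem \ref{T2}(ii) when $s=2n/(4-q)$.
\end{proof}

\section{Consequences and corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
The conditions of Theorem \ref{T1} survive a bounded shift of $\om$, so the theorem applies to both adjoints. This yields the $L^2\times L^\infty\to L^2$ and $L^\infty\times L^2\to L^2$ bounds, and bilinear interpolation gives the rest. Since $q_*=4$ throughout this range, example (2) in the proof of Theorem \ref{T2} gives the necessity.
\end{proof}

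\begin{proof}[Proof of Corollary \ref{C2}]
If $q<q_*$, apply Theorem \ref{T2}(iii) with $s$ and $\gamma$ large. Let $q\ge q_*$, so that $q>1$. Form $m^{(J)}$ from \eqref{ex} with $\la=0$, $N=2^{J/2}$, and $A_j=(JN)^{-1/q}$ for $J\le j\le2J$. These functions are bounded in $L^q$ and satisfy \eqref{power} uniformly, with $\delta=1/(4q)$. By \eqref{exb}, $\N(m^{(J)})\gtrsim J^{1-1/q}$. Now take $m=\sum_k2^{-k}m^{(J_k)}$ with $J_k$ increasing rapidly. The test used for \eqref{exb} sees only one summand at a time, so $\N(m)=\infty$.
\end{proof}

\end{document}
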